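# Global rigidity of direction-length frameworks is a generic property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every dimension, whether a generic direction-length framework is globally rigid depends only on its graph, and we characterise global rigidity by the rank of a stress. Genericity was left open, already in the plane, by Clinch and by Clinch, Jackson and Keevash. In the plane we deduce a combinatorial characterisation valid for each generic framework on an arbitrary graph. For graphs that are not globally rigid, we determine exactly which distances and directions are fixed in all generic planar realisations.

## 1. Introduction

A *graph* G = (V; D, L) has at least two vertices, no loops, a set D of *direction edges* and a set L of *length edges*. Each pair of vertices carries at most one edge of each type. An edge set is *mixed* if it contains both types, and *pure* otherwise. For a map z on V and an edge e = uv, put $z_e=z(u)-z(v)$.

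Two configurations $p,q:V\to\mathbb R^d$ *agree* on a length edge e if $\langle p_e,p_e\rangle=\langle q_e,q_e\rangle$. They agree on a direction edge e if $p_e,q_e$ are linearly dependent. They are *equivalent* if they agree on all edges of G. The framework (G,p) is *globally rigid* if every equivalent q has the form ±p + c with c constant. It is *generic* if the coordinates of p are algebraically independent over ℚ.

In the plane, let J be the rotation by 90°. Put $J_e=I$ for length edges and $J_e=J$ for direction edges.

- The *row* of e at a configuration m is the functional $z\mapsto\langle J_em_e,z_e\rangle$.
- A *flex* of an edge set is a map $z:V\to\mathbb R^2$ killed by its rows. Rows and flexes are taken at a generic p unless another configuration is named.
- A graph is *rigid* if all its flexes are constant.
- The rows represent the *rigidity matroid* M(G). The subgraphs formed by its connected components are the *M-components* of G.
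- A graph is *M-connected* if it has at least two edges, no isolated vertices, and a connected rigidity matroid.

A *flap* of a graph is a nonempty vertex set S such that S meets no direction edge, S has exactly two neighbours a,b outside S, and S ∪ {a,b} is not the whole vertex set. Its *hinge* is {a,b}. It *separates* two vertices if one is in S and the other is outside S ∪ {a,b}. For 2-connected graphs, having no flap is the property usually called *direction-balanced*.

### Previous results

Clinch [1] proved that a generic planar framework on an M-connected mixed graph is globally rigid if and only if the graph has no flap. This extended the theorem of Jackson and Jordán [9] on circuits.

The strongest previous result I know of is due to Clinch, Jackson and Keevash [2]. They characterise the graphs for which *every* generic planar realisation is globally rigid. For any other graph, their theorem says that *some* generic realisation is not globally rigid. Both [1] and [2] record as open whether global rigidity is a generic property.

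In arbitrary dimension, Jackson and Keevash [11] proved that a generic globally rigid framework with |L| ≥ 2 stays rigid when any length edge is deleted.

For frameworks with lengths only, considered up to all isometries, genericity is due to Connelly [3] and Gortler, Healy and Thurston [6], and its complex version to Gortler and Thurston [7]. In that setting Jordán and Tanigawa [12] recently characterised the *globally linked* pairs in the plane, meaning the pairs whose distance is determined in every generic realisation. The M-connected case is in [10].

### New results

Let p be generic in $\mathbb R^d$. Let W be the space of maps $z:V\to\mathbb R^d$ with $z_e\in\mathbb Rp_e$ for all e ∈ D, taken modulo constants. Thus p ∈ W. Call $\omega\in\mathbb R^L$ a *stress* if p lies in the kernel of the bilinear form
$$\Omega_\omega(y,z)=\sum_{e\in L}\omega_e\langle y_e,z_e\rangle\qquad(y,z\in W).$$
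The *rank* of ω is the rank of this form on W.

**Theorem A.** *For every d ≥ 1 and every generic framework (G,p) in $\mathbb R^d$, the following are equivalent.*

- *(a) (G,p) is globally rigid.*
- *(b) Every equivalent $q:V\to\mathbb C^d$ has the form ±p + c. Here ⟨·,·⟩ is extended bilinearly.*
- *(c) L ≠ ∅ and some stress has rank dim W − 1.*
- *(d) Every generic realisation of G in $\mathbb R^d$ is globally rigid.*

Proposition 4 below also strengthens the necessary condition of [11] in every dimension.

**Theorem B.** *A generic planar framework (G,p) is globally rigid if and only if G is rigid and either |L| = 1, or L is contained in a single M-component which is mixed and has no flap.*

Theorem B removes the connectivity hypothesis from Clinch's theorem. Unlike the theorem of [2], it decides global rigidity for each individual generic framework.

Let f be an edge of either type on V, not necessarily in G. Say that G *forces* f if, for every generic planar p, every equivalent q agrees with p on f. Call a set X of at least two vertices *direction-rigid* if the direction edges inside X have rank 2|X| − 3. Equivalently, every map on X agreeing with p on these edges has the form λp + c.

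Define graphs $G\subseteq G^*\subseteq\widehat G$ as follows.

1. Take each M-component C of G that has at least two edges and contains a length edge, and each pair u,v ∈ V(C). Add the length edge uv if no flap of C separates u and v. If C is mixed, add the direction edge uv if no flap of C contains u or v. The result is $G^*$.
2. Take each set X that is direction-rigid in $G^*$, and add all direction edges on X. If X contains both ends of a length edge of $G^*$, also add all length edges on X. The result is $\widehat G$.

**Theorem C.** *G forces f if and only if $f\in\widehat G$.*

For D = ∅, Theorem C is the combinatorial characterisation of Jordán and Tanigawa, by Menger's theorem. Our proof does not use their result. The criteria in Theorems B and C can be checked in polynomial time, since they require only matroid components, 2-vertex cuts and rigid components. We do not claim a combinatorial characterisation for d ≥ 3.

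## 2. Proof of Theorem A

We first solve the direction constraints, which are linear, and observe that p is generic in the solution space over a suitable field. We then adapt Connelly's stress argument [3] and the mod 2 degree argument of [6] to that space.

If L = ∅, the configuration 2p shows that (a), (b) and (d) fail, as does (c). So assume L ≠ ∅. Put k = dim W. Let K be the field generated over ℚ by the slopes $(p_e)_j/(p_e)_1$, for e ∈ D and 2 ≤ j ≤ d.

**Lemma 1.** *W has a basis defined over K. The coordinates $x=(x_1,\dots,x_k)$ of p in this basis are algebraically independent over K.*

*Proof.* Normalise all maps, including p, to vanish at a fixed vertex. Then p has n = d(|V| − 1) algebraically independent coordinates. The linear equations defining W have coefficients in K, which gives the basis.

The kernel of the derivative of the slope map at p is exactly W. By the Jacobian criterion, K has transcendence degree n − k over ℚ. Since K(x) = ℚ(p) has transcendence degree n over ℚ, it has transcendence degree k over K. ∎

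Hence a rational function over K that vanishes at x vanishes identically. In particular, a polynomial matrix over K has constant rank near x.

Identify W with $\mathbb R^k$. For e ∈ L write $\langle y_e,z_e\rangle=y^\top A_ez$, where $A_e$ is positive semidefinite with entries in K. Put
$$B(y,z)=(y^\top A_ez)_{e\in L},\qquad Q(y)=B(y,y),\qquad A_\omega=\sum_e\omega_eA_e .$$
Modulo constants, the configurations equivalent to p are the solutions of Q(y) = Q(x). All entries of Q(x) are positive.

Call ω a *stress at y* if $A_\omega y=0$. For real y this means that ω is orthogonal to B(y,W). The stresses in Theorem A are the stresses at x.

**Lemma 2.** *If $y\in\mathbb C^k$ and Q(y) = Q(x), then every stress at x is a stress at y.*

*Proof.* Choose I ⊆ L such that $(Q_i(x))_{i\in I}$ is a transcendence basis of K(Q(x)) over K. By the Jacobian criterion, $|I|=\operatorname{rank}dQ_x$. So the stresses at x form a space of dimension |L| − |I|.

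For j ∉ I, clear denominators in the minimal polynomial of $Q_j(x)$ over $K(Q_i(x):i\in I)$. This gives a polynomial $P_j$ over K, in the variables indexed by I ∪ {j}, with $P_j(Q(x))=0$ and $\partial_jP_j(Q(x))\ne0$. By Lemma 1, $P_j\circ Q$ vanishes identically.

By the chain rule, $\nabla P_j(Q(x))$ is a stress at every y with Q(y) = Q(x), including x. These |L| − |I| gradients are linearly independent, so they span the stresses at x. ∎

**Lemma 3.** *Suppose B(x,·) is injective. Let ω be a stress at x of maximum rank, and put $N=\ker A_\omega$. Then Q(N) ⊆ B(x,N).*

*Proof.* Let ρ be the rank of ω, and let $\Sigma=\{(x',\omega'):A_{\omega'}x'=0\}$. The map $\eta\mapsto A_\eta x$ is the transpose of B(x,·), so it is surjective. Hence Σ is a smooth manifold near (x,ω), with tangent space
$$\{(w,\eta):A_\omega w+A_\eta x=0\}.$$

We claim that $A_{\omega'}$ has rank ρ on Σ near (x,ω). By Cramer's rule, for x′ near x the stresses at x′ have a basis $\omega^j(x')$ given by rational functions over K. Consider the (ρ+1)-minors of $\sum_jc_jA_{\omega^j(x')}$ as polynomials in the $c_j$. Their coefficients vanish at x′ = x, hence identically. So the rank is at most ρ, and lower semicontinuity of rank proves the claim.

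Now let η be orthogonal to B(x,N). Then $A_\eta x\in N^\perp=\operatorname{im}A_\omega$, so some (w,η) is tangent to Σ. Choose a smooth curve $(x_t,\omega_t)$ in Σ through (x,ω) with this tangent. By the claim, each y ∈ N extends to a smooth curve $y_t\in\ker A_{\omega_t}$.

Differentiating gives $A_\eta y+A_\omega\dot y=0$. Multiplying by $y^\top$ gives ⟨η,Q(y)⟩ = 0. This holds for all η orthogonal to B(x,N), so Q(y) ∈ B(x,N). ∎

**Proof of Theorem A.** (c) ⇒ (b). If Q(y) = Q(x), then Lemma 2 gives y = λx with λ ∈ ℂ. Since Q(x) ≠ 0, we have λ² = 1.

(b) ⇒ (a) is immediate.

(a) ⇒ (c). The map Q has constant rank near x, and x is isolated in its fibre. So $dQ_x=2B(x,\cdot)$ is injective. If Q(y) = 0 for a real y, positive semidefiniteness gives $A_ey=0$ for all e. Then B(x,y) = 0, so y = 0.

Take ω and N as in Lemma 3 and put U = B(x,N). Then x ∈ N and dim U = dim N. Suppose this dimension is at least 2. By Lemma 3,
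$$\varphi([y])=Q(y)/\|Q(y)\|$$
is a smooth map from the real projective space of N to the unit sphere of U. These are closed connected manifolds of the same positive dimension.

If φ([y]) = φ([x]), then Q(λy) = Q(x) for some λ > 0, so [y] = [x] by (a). Up to a nonzero scalar, the derivative of φ at [x] is the isomorphism N/ℝx → U/ℝQ(x) induced by B(x,·). So φ([x]) is a regular value with exactly one preimage.

The point −φ([x]) has no preimage, because Q has nonnegative entries. This contradicts the fact that all regular values have the same number of preimages modulo 2 [13, §4]. Hence dim N = 1, which is (c).

Finally, W and the space of stresses have bases defined over ℚ(p). The maximum rank of a stress is attained by a rational combination of basis stresses. For any other generic p′, the field isomorphism ℚ(p) → ℚ(p′) sending p to p′ therefore preserves both dim W and this maximum rank. So (c) does not depend on the generic configuration, and (a) ⇔ (d) follows. ∎

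The *length matroid* of G is the matroid on L represented by the functionals $z\mapsto\langle p_e,z_e\rangle$ on W. The condition of [11] says that it has no coloops. The following stronger statement is the analogue of a theorem of Garamvölgyi, Gortler and Jordán [5] for lengths only.

**Proposition 4.** *If a generic framework (G,p) in $\mathbb R^d$ is globally rigid, then its length matroid is connected.*

*Proof.* Suppose L is partitioned into nonempty sets $L_1,L_2$ whose ranks add up to the rank of L. Let π be the coordinate projection onto $\mathbb R^{L_1}\subset\mathbb R^L$. Ranks are constant near x, so π preserves B(x′,W) for all x′ near x. As B(x′,·) is injective, there is a smooth map z(x′) with
$$B(x',z(x'))=\pi Q(x').$$
Differentiating at x in any direction w gives
$$B(w,z(x))=2\pi B(x,w)-B(x,\dot z)\in B(x,W).$$
Thus $A_\omega z(x)=0$ for every stress ω, and Theorem A gives z(x) ∈ ℝx. Then πQ(x) is a multiple of Q(x). This is impossible, since all entries of Q(x) are positive. ∎

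## 3. Proof of Theorem B

From now on d = 2. We use four known results.

**(F1)** [14] An edge set is independent if and only if each nonempty subset F satisfies |F| ≤ 2|V(F)| − 2, with strict inequality when F is pure.

**(F2)** [1, Lemmas 3.1 and 3.4], [8] An M-connected graph on n vertices is 2-connected. Its rank is 2n − 2 if it is mixed and 2n − 3 if it is pure.

Its flexes therefore have the form c (mixed), c + αJp (lengths only), or c + αp (directions only). In each case, a flex that vanishes at two vertices is zero.

**(F3)** [1, Theorem 7.2] A generic framework on an M-connected mixed graph is globally rigid if and only if the graph has no flap.

**(F4)** [8] A graph with at least four vertices and only length edges forces all length edges if and only if it is M-connected and 3-connected. Equivalently, it is M-connected and has no flap.

Call an edge set $E_1$ a *separator* if it is the edge set of a union of M-components, and write $E_2$ for its complement. The row spaces of $E_1$ and $E_2$ meet only in zero. Taking annihilators gives:

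**(∗)** Every map $V\to\mathbb R^2$ is the sum of a flex of $E_1$ and a flex of $E_2$. In particular, if $E_1$ forms a rigid graph on a vertex set X, then every map $X\to\mathbb R^2$ extends to a flex of $E_2$.

Note also that a map agrees with p on a direction edge exactly when it is a flex of that edge.

**Proof of Theorem B.** Suppose G satisfies the stated conditions. If |L| = 1, rigidity gives dim W = 1, so (G,p) is globally rigid. Otherwise let C be the M-component containing L, and let q be equivalent to p. By (F3), after replacing q by ±q + c we have q = p on V(C). Then q − p is a flex of G vanishing on V(C). By rigidity, q = p.

Conversely, let (G,p) be globally rigid. We saw that B(x,·) is injective, which means that G is rigid. Suppose |L| ≥ 2. The length matroid is the contraction M(G)/D, and each of its circuits lies in a circuit of M(G). By Proposition 4, L lies in one M-component C. Put $E_1=E(C)$, so that $E_2\subseteq D$.

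Suppose C has only length edges. By (∗) and (F2), the maps on V(C) that extend to flexes of $E_2$ form a subspace of codimension at most one. The maps $Tp|_{V(C)}$, with T a symmetric traceless 2×2 matrix, form a two-dimensional space. So some nonzero such map extends, and after scaling T is a reflection. The extension is equivalent to p but is not of the form ±p + c, a contradiction.

Thus C is mixed. By (∗), every configuration on V(C) that agrees with p on C extends to one equivalent to p on G. So (C,p) is globally rigid, and C has no flap by (F3). ∎

## 4. Edges forced by an M-connected graph

Let S be a flap of a graph G, with hinge {a,b}. Let e be the length edge ab, which may or may not belong to G. The *parts* of G are $G_1=(G-S)+e$ and the graph $G_2$ formed by e and the edges meeting S. The next lemma is the standard 2-sum property; compare [1, §3.3] and [8].

**Lemma 5.** *The circuits of G + e are the circuits of $G_1$, the circuits of $G_2$, and the sets $(C_1\cup C_2)-e$, where $C_i$ is a circuit of $G_i$ containing e. Consequently G is M-connected if and only if both parts are.*

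*Proof.* A functional in the row spaces of both parts involves only a and b. It kills all maps c + αJp, because $G_2$ has only length edges. So it is a multiple of the row of e.

Consider a circuit meeting both $G_1-e$ and $G_2-e$. In its linear dependence, the terms from $G_i-e$ sum to a multiple of the row of e. By minimality these multiples are nonzero, the circuit avoids e, and each side together with e is a circuit.

Conversely, $(C_1\cup C_2)-e$ is dependent. Any circuit inside it meets both sides, so by the previous paragraph it is the whole set. The last assertion follows by considering circuits through one edge from each side. ∎

**Lemma 6.** *If G is M-connected, then G forces e.*

*Proof.* Take a circuit of G meeting both sides, with dependence coefficients $\omega_g$, extended by zero to the other edges. Direction rows vanish on W, so $\omega|_L$ is a stress. Put
$$\beta(y,z)=\sum_{g\in G_2-e}\omega_g\langle y_g,z_g\rangle .$$
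By the proof of Lemma 5, there is λ ≠ 0 with $\beta(p,z)=\lambda\langle p_e,z_e\rangle$ for all z.

Let q be equivalent to p. Maps z supported on S lie in W, so Lemma 2 gives β(q,z) = 0 for them. Hence β(q,z) = 0 whenever z(a) = z(b). Choose a matrix T with $Tp_e=q_e$ and take z = q − Tp. Then
$$\beta(q,q)=\beta(q,Tp)=\beta(p,T^\top q)=\lambda\|q_e\|^2 .$$
Equivalence also gives $\beta(q,q)=\beta(p,p)=\lambda\|p_e\|^2$. So $\|q_e\|=\|p_e\|$. ∎

**Lemma 7.** *An M-connected graph C containing a length edge forces f if and only if $f\in C^*$.*

*Proof.* Reflecting a flap in the line through its hinge gives an equivalent configuration. For generic p, this changes the distance of every pair separated by the flap, and the direction of every pair meeting the flap. If C has no direction edges, a small rotation changes every direction. So all forced edges lie in $C^*$.

For the converse let $f\in C^*$, and use induction on |V(C)|. If C has no flap, apply (F3) or (F4). Otherwise take a flap S with hinge {a,b} and parts $C_1,C_2$. Both ends of f lie in one part $C_i$, and we can take i = 1 if f is a direction edge. By Lemmas 5 and 6 and induction, it suffices to show that $f\in C_i^*$.

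Let S′ be a flap of $C_i$ with hinge {a′,b′}. If S′ avoids a and b, it is a flap of C. Otherwise a,b ∈ S′ ∪ {a′,b′}, because ab is an edge of $C_i$. In that case C has the following flap with hinge {a′,b′}:

- S ∪ S′, if i = 1;
- $V(C_2)\setminus(S'\cup\{a',b'\})$, if i = 2.

So if S′ separates the ends of f, then a flap of C does too. If i = 1 and S′ contains an end of f, then a flap of C does too. Hence $f\in C_i^*$. ∎

Thus $G^*$ consists of G together with all edges forced by M-connected subgraphs of G that contain a length edge. In particular, the operations $G\mapsto G^*$ and $G\mapsto\widehat G$ preserve inclusion.

## 5. Forcing takes place inside one M-component

The main step towards Theorem C is the following.

**Proposition 8.** *Suppose G forces an edge f ∉ G. Let H be the M-component of G + f containing f. Then H has at least two edges. If H contains a length edge, then H − f forces f.*

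We use the classical averaging technique (see [4]), which also works for direction edges. Put
$$h_e(p,q)=\langle J_em_e,z_e\rangle,\qquad\text{where } m=\tfrac12(p+q),\quad z=\tfrac12(p-q).$$
This equals $\frac14(\|p_e\|^2-\|q_e\|^2)$ for a length edge and $-\frac12\langle Jp_e,q_e\rangle$ for a direction edge. Therefore:

**(Av)** The configurations m + z and m − z agree on e if and only if z is a flex of e at m.

Midpoints need not be generic. Lemma 9 lets us return to generic configurations, and Lemmas 10 and 11 control ranks at special ones.

**Lemma 9.** *Let y(τ) be a vector of real polynomials in finitely many parameters τ. If the entries of $y(\tau_0)$ are algebraically independent over ℚ for one rational $\tau_0$, then the same holds for a dense set of rational τ.*

*Proof.* Extend the partial derivatives of the rational function field $\mathbb Q(y(\tau_0))$ to derivations $\partial_j$ of ℝ. For rational τ, the determinant $\det(\partial_jy_i(\tau))$ is given by a real polynomial in τ. It equals 1 at $\tau_0$, so it is nonzero on a dense set of rational τ.

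At such τ the entries are algebraically independent. Indeed, the gradient of a relation of least degree would be a nonzero kernel vector of this matrix. ∎

Let w be a vertex with three incident edges. Write $J_1,J_2,J_3$ for their matrices, and $a_j,z_j$ for the position and velocity of the other end of edge j. Assume distinct neighbours have distinct positions. Say that z *extends at* $y\in\mathbb R^2$ if some $\xi\in\mathbb R^2$ satisfies
$$\langle J_j(y-a_j),\xi-z_j\rangle=0\qquad(j=1,2,3).\tag{1}$$
Let $\Delta_z(y)$ be the determinant of the augmented matrix of this system. It is a polynomial in y. The vectors $J_j(y-a_j)$ span $\mathbb R^2$ on a dense open set of y. Wherever they span, z extends at y if and only if $\Delta_z(y)=0$.

Let 𝓔 be the set of all possible edges between neighbours of w whose type occurs at w.

**Lemma 10.** *If $\Delta_z$ vanishes identically, then z is a flex of 𝓔.*

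*Proof.* Replacing z by Jz interchanges the two types. So assume that edges 1 and 2 are length edges, and let ℓ be the line through the distinct points $a_1,a_2$. We first show that
$$\langle a_1-a_2,z_1-z_2\rangle=0.\tag{2}$$

Unless edge 3 is a length edge with $a_3\in\ell$, there is $y\in\ell\setminus\{a_1,a_2\}$ at which the three vectors span. The first two equations of (1) at this y give (2).

In the exceptional case, choose Cartesian coordinates with $a_j=(s_j,0)$, and let $\zeta_j$ be the first coordinate of $z_j$. The equations $\sum\lambda_j=\sum\lambda_js_j=0$ have a one-dimensional solution space, spanned by a vector λ with no zero entry. By (1), $\sum\lambda_j\langle y-a_j,z_j\rangle=0$ for a dense set of y. Hence $\sum\lambda_j\zeta_j=\sum\lambda_j\zeta_js_j=0$. So $(\lambda_j\zeta_j)_j$ is a multiple of λ. The $\zeta_j$ are therefore equal, which gives (2).

By (2), there is a map μ(y) = c + αJy with $\mu(a_j)=z_j$ for j = 1,2. For y ∉ ℓ, the first two equations of (1) force ξ = μ(y). The third becomes the polynomial identity
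$$\langle J_3(y-a_3),\ \alpha J(y-a_3)+\mu(a_3)-z_3\rangle=0 .$$
Its linear part in $y-a_3$ gives $z_3=\mu(a_3)$. If edge 3 is a direction edge, its quadratic part gives α = 0. In both cases z is a flex of 𝓔. ∎

Fix a nonempty set X ⊆ V. Let $\mathcal T_0(m)$ be the space of maps $V\to\mathbb R^2$ that are constant on X. Let $\mathcal T_1(m)$ be the space of maps that have the form c + αJm on X.

**Lemma 11.** *Let i ∈ {0,1}. Suppose the rows of an edge set F at a generic p are independent on $\mathcal T_i(p)$. Let m be injective on X, with its coordinates outside X algebraically independent over $\mathbb Q(m|_X)$. Then the rows of F at m are independent on $\mathcal T_i(m)$.*

*Proof.* Use induction on n = |V ∖ X|. If n = 0, then F is empty, or i = 1 and F is a single direction edge. Injectivity of m suffices in this case.

Let n ≥ 1. Rows kill constants, so |F| ≤ 2n + 1, and at most 2n − 2 edges of F have both ends outside X. The degrees in F of the vertices outside X thus sum to at most 4n − 1. Choose w ∉ X of degree at most three.

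By induction, the rows of F − w are independent on $\mathcal T_i(m)$. At both p and m, any two rows at w are independent on the two coordinates of w. This settles the case of degree at most two.

Suppose w has degree three. Let Z(m) be the space of flexes of F − w at m that lie in $\mathcal T_i(m|_{V-w})$. The rows of F are independent on $\mathcal T_i(m)$ exactly when some z ∈ Z(m) fails to extend at m(w). The same holds for p, so some element of Z(p) fails to extend at p(w).

The set 𝓔 is either a pure triangle or a complete mixed graph on two or three vertices. Its flexes at p have the forms listed after (F2), and these all extend. So there is g ∈ 𝓔 whose row at p does not vanish on Z(p).

Apply induction to (F − w) + g. It gives z ∈ Z(m) that is not a flex of g at m, and we may choose z with entries in $\mathbb Q(m|_{V-w})$. By Lemma 10, $\Delta_z$ is a nonzero polynomial over that field. Hence $\Delta_z(m(w))\ne0$, as required. ∎

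**Proof of Proposition 8.** Suppose H = {f}. Then at a generic m there is a flex z of G that is not a flex of f. By Lemma 9, m + tz is generic for some rational t ≠ 0. By (Av), G does not force f, a contradiction.

So H is M-connected. Suppose it contains a length edge and H − f does not force f. Put X = V(H) and $E_1=E(H)-f$. Then $E_1$ is a separator of G with the same rank as H. Put i = 0 if H is mixed, and i = 1 otherwise.

If i = 0, enlarge the pair $(X,E_1)$ so that X is maximal subject to three conditions: $E_1$ is a separator of G, it forms a rigid graph on X, and it does not force f.

In both cases the flexes of $E_1$ form $\mathcal T_i(p)$. Let F be a matroid basis of $E_2$. Since $E_1$ is a separator, the rows of F are independent on $\mathcal T_i(p)$.

Choose a generic p on V and a configuration q on X that agree on $E_1$ but not on f. If i = 1, rotate q so that p + q is injective on X. This is possible because each pair of vertices excludes at most one rotation. On X put m = (p + q)/2 and z = (p − q)/2. Extend m to V by coordinates algebraically independent over $\mathbb Q(m|_X)$.

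*Step 1: the rows of F at m are independent on $\mathcal T_i(m)$.*

For i = 1 this is Lemma 11. For i = 0 we must allow for coincident points of $m|_X$.

Let Y ⊆ X be a fibre of $m|_X$, with value c. Say that Y *pins* a set Z ⊇ Y if every flex of $E_2[Z]$ at p that vanishes on Y vanishes on Z. Here $E_2[Z]$ is the set of edges of $E_2$ inside Z. A union of pinned sets is pinned, so there is a largest pinned set Z. By (∗), Z ∩ X = Y.

A circuit of $E_2$ with an edge in $E_2[Z]$ has two vertices in Z. By (F2) and the maximality of Z, it lies in $E_2[Z]$. Hence $E_1\cup E_2[Z]$ is a separator, and it is rigid on X ∪ Z. Since q = 2c − p on Y, we can extend q to Z by the same formula. This shows that $E_1\cup E_2[Z]$ does not force f. By the maximality of X, we have Z = Y. So no fibre pins a larger set.

Now identify each fibre to a single vertex, obtaining $\bar X$ from X and $\bar F$ from F. No edge of F has both ends in X, so no loops arise. Let Γ be a tree on $\bar X$ with each edge taken in both types. We check that $\bar F\cup\Gamma$ satisfies the counts in (F1).

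Suppose a subset C violates them, with k vertices in $\bar X$ and n outside. Since F is independent, k ≥ 1. Independence on $\mathcal T_0(p)$ gives $|C\cap\bar F|\le2n$. Also |C ∩ Γ| ≤ 2k − 2, and |C ∩ Γ| ≤ k − 1 if C is pure.

A violation therefore requires that C is pure, k = 1 and $|C\cap\bar F|=2n>0$. The corresponding 2n rows of F are independent on the 2n coordinates of the outside vertices. So a fibre pins a larger set, a contradiction.

Thus $\bar F\cup\Gamma$ is generically independent. The flexes of Γ are the maps constant on $\bar X$, and m induces an injective map on $\bar X$. Lemma 11, applied to $\bar F$ and $\bar X$, completes Step 1.

*Step 2: a generic counterexample for G.*

By Step 1, the rows of F at m map $\mathcal T_i(m)$ onto $\mathbb R^F$. Extend z by zero, correct it by an element of $\mathcal T_i(m)$, and subtract a constant. This gives a flex $\tilde z$ of F at m with
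$$\tilde z=z+\alpha Jm\quad\text{on }X,$$
where α = 0 if i = 0.

For a configuration q′, let q′[θ,y] be obtained by rotating its restriction to X about the origin through the angle θ, and adding y to its restriction to V ∖ X. If i = 0, we fix θ = 0. Consider the map
$$(\theta,y)\longmapsto\big(h_e(p',q'[\theta,y])\big)_{e\in F}.$$
When p′ = q′ = m, its derivative at (0,0) is surjective by Step 1. So it is also surjective when $(p',q')=(m+t\tilde z,\ m-t\tilde z)$, for some small fixed t > 0. For this pair the map vanishes at (0,0), by (Av).

By the implicit function theorem, for every (p′,q′) sufficiently near this pair there is q″ = q′[θ,y] agreeing with p′ on F. Moreover, (θ,y) tends to zero as (p′,q′) approaches the pair.

Choose such a nearby pair with
$$p'=m+t'(z+\alpha'Jm),\qquad q'=m-t'(z+\alpha'Jm)\qquad\text{on }X.$$
Here t′ ≠ 0 and α′ are rationals close to t and α, with α′ = 0 if i = 0. At (t′,α′) = (1,0) the first formula gives $p|_X$. So by Lemma 9 we can arrange that $p'|_X$ is generic. Perturbing the remaining coordinates makes p′ generic.

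By (Av), p′ and q′ agree on $E_1$ but not on f. The same holds for p′ and q″. Here we use that α′ and θ can be nonzero only when $E_1+f$ consists of length edges.

Finally, the midpoint of p′ and q″ is close to m, so the rows of F are independent there. The rank of $E_2$ at any configuration is at most its generic rank |F|. So the rows of F span the rows of $E_2$ at this midpoint. By (Av), p′ and q″ agree on all of $E_2$. Hence G does not force f, a contradiction. ∎

## 6. Proof of Theorem C

By Lemma 7, G forces every edge of $G^*$. On a direction-rigid set of $G^*$, every equivalent configuration therefore has the form λp + c. If the set contains both ends of a length edge of $G^*$, then λ = ±1. So G forces every edge of $\widehat G$.

For the converse, suppose G forces f ∉ G, and use induction on |V|. Let H be as in Proposition 8. If H has only direction edges, then V(H) is direction-rigid in G, and $f\in\widehat G$. Otherwise, by Proposition 8 and monotonicity, we may assume that G = H − f.

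**Case 1: H has no flap.**

If H has only length edges, it forces all length edges by (F4). Since G forces f, so does G. By (F4) again, G is M-connected, and Lemma 7 gives $f\in G^*$.

If H is mixed, it is globally rigid by (F3), and hence so is G. It suffices to show that V is direction-rigid in $G^*$, since then $\widehat G$ contains every edge. If |L| = 1, this follows from the rigidity of G.

Otherwise, by Theorem B, L lies in a mixed M-component C with no flap. Then $G^*$ contains every edge on V(C). A map q agreeing with p on the direction edges of $G^*$ equals some λp + c on V(C). So q − λp − c is a flex of G vanishing on V(C), and is therefore zero.

**Case 2: H has a flap S.**

Let {a,b} be its hinge and e the length edge ab. The parts $H_1,H_2$ are M-connected by Lemma 5. If f = e, then G has the same parts. It is then M-connected, and $f\in G^*$ by Lemma 7.

So let f ≠ e lie in $H_i$, and let $H_j$ be the other part. Put $G'=H_i-f$. We claim that G′ forces f.

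Let q agree with a generic p on G′. Since e ∈ G′, some isometry σ satisfies σp = q on {a,b}. If i = 1, extend q to S by σp. If i = 2, extend $\sigma^{-1}q$ to V by p. In both cases the result is equivalent to p on G, so it agrees with p on f. Then so does q, because f is a length edge when i = 2. This proves the claim.

By induction, $f\in\widehat{G'}$. There are three possibilities.

*(i) e ∈ G.* Then G′ ⊆ G, so $f\in\widehat G$.

*(ii) e ∉ G, and e lies in a circuit of G′.* Let C be the M-component of G′ containing e. The subgraph $(C\cup H_j)-e$ of G has a flap with hinge {a,b} and with parts C and $H_j$. By Lemmas 5 and 6, it is M-connected and forces e. So it forces every edge that C forces. The other M-components of G′ are subgraphs of G. Hence $(G')^*\subseteq G^*$, and $f\in\widehat G$.

*(iii) e ∉ G, and e lies in no circuit of G′.* Now $(G')^*\subseteq G^*+e$. So $f\in\widehat G$, except possibly when f is a length edge inside a direction-rigid set X of $(G')^*$ with a,b ∈ X. Assume this is the situation. Then i = 1, because $H_2$ has no direction edges, and X is direction-rigid in $G^*$.

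Every configuration equivalent to p on G has the form λp + c on X. Since G forces f, we have λ = ±1. Thus G forces e.

The graph G + e has parts G′ and $H_2$. By Lemma 5, its M-component containing e is $H_2$. By Proposition 8, $H_2-e$ forces e. This graph has fewer vertices than G and no direction edges, so induction gives
$$e\in\widehat{H_2-e}=(H_2-e)^*\subseteq G^*.$$
So X contains both ends of a length edge of $G^*$, and $f\in\widehat G$. ∎
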